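# Componentwise linearity of fat coordinate arrangements of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francisco, Migliore and Nagel determined when the ideal of a tetrahedral curve is componentwise linear. We extend their theorem from four variables to any number. The ideal $\bigcap_{i<j}(x_i,x_j)^{w_{ij}}\subseteq K[x_1,\dots,x_n]$ is componentwise linear if and only if certain explicit graphs on at most $n$ vertices are sequentially Cohen–Macaulay. For tetrahedral curves this gives a closed numerical criterion. Almost all of these ideals are componentwise linear exactly when $n\le 6$. The first two symbolic powers decide componentwise linearity for all symbolic powers. We also use the tetrahedral obstruction to disprove the Herzog–Hibi–Ohsugi conjecture.

## 1. Introduction

Let $K$ be any field and $S=K[x_1,\dots,x_n]$, with $n\ge2$. For weights $w_{ij}=w_{ji}\in\mathbb N=\{0,1,\dots\}$, put
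$$I_w=\bigcap_{i<j}(x_i,x_j)^{w_{ij}}.$$
Its symbolic powers are $I_w^{(k)}=I_{kw}$. If $w$ is the indicator function of the edges of a graph $G$, then $I_w$ is the cover ideal $J(G)$. It is generated by the monomials $x_C=\prod_{i\in C}x_i$, where $C$ is a vertex cover.

For a graded ideal $L$, let $L_{\langle d\rangle}$ and $L_{\le d}$ be the ideals generated by its forms of degree $d$ and of degree at most $d$. Set
$$\varepsilon_d(L)=\operatorname{reg}L_{\langle d\rangle}-d$$
if $L_{\langle d\rangle}\ne0$, and $\varepsilon_d(L)=0$ otherwise. Then $L$ is *componentwise linear* exactly when all $\varepsilon_d(L)$ vanish.

Call a graph $G$ *SCM* if its independence complex $\operatorname{Ind}(G)$ is sequentially Cohen–Macaulay over $K$, that is, if all its pure skeleta are Cohen–Macaulay. The empty graph is SCM and has cover ideal $S$.

### Previous results

**Four variables.** Francisco, Migliore and Nagel [FMN] proved that $I_w$ fails to be componentwise linear if and only if it is arithmetically Cohen–Macaulay and its reduction by basic double links, along facets of maximal weight, passes through a complete intersection of type $(2,2)$. They obtained a numerical criterion when two opposite weights vanish, and a necessary numerical condition in general. Francisco [F] later used polarization to characterize the Cohen–Macaulay property numerically.

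**More variables, arbitrary weights.** Francisco and Van Tuyl [FV1] proved that an intersection of powers of monomial primes is componentwise linear if there are at most three primes, or if every two of the primes together contain all the variables.

**Constant weights on a graph.** Herzog and Hibi [HH] proved that $J(G)$ is componentwise linear if and only if $G$ is SCM. Seyed Fakhari [SF] determined when $J(G)^{(k)}$ has a linear resolution for $k\geq2$. Sufficient conditions for componentwise linearity of $J(G)^{(k)}$ appear in [DHNT, GHS]. Selvaraja and Skelton [SS] settled the question for bipartite graphs, and for graphs such that $G-N[A]$ has a simplicial vertex for every independent set $A$. See [HVT] for a survey.

### New results

The exponent vectors of the monomials of $I_w$ are the lattice points of
$$P_w=\{p\in\mathbb R_{\ge0}^n: p_i+p_j\ge w_{ij}\text{ for all }i\ne j\}.$$
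A pair $ij$ is *tight* at $p$ if $p_i+p_j=w_{ij}$. A point $p\in P_w$ is *minimal* if every $i$ with $p_i>0$ belongs to a tight pair. Let $\mathcal H_w$ be the finite set of minimal points in $\frac12\mathbb Z^n$.

For $p\in\mathcal H_w$, the **local graph** $G_p$ has vertex set $\{i:p_i\notin\mathbb Z\}$, and its edges are the tight pairs in this set. It may be empty, and it has no isolated vertices. We write $|a|=\sum a_i$ and apply floors and ceilings coordinatewise.

**Theorem A.** *For all $n$, $w$ and $d$,*
$$\varepsilon_d(I_w)=\max_{p\in\mathcal H_w}\ \varepsilon_{d-|\lfloor p\rfloor|}\big(J(G_p)\big).$$
*In particular, $I_w$ is componentwise linear if and only if all its local graphs are SCM.*

Polarization also turns the question into one about a graph, but that graph grows with the weights. Local graphs have at most $n$ vertices. Theorem A does not classify SCM graphs, but this bound makes the following explicit results possible.

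**Theorem B.** *Let $n=4$ and $(a_1,\dots,a_6)=(w_{12},w_{13},w_{14},w_{23},w_{24},w_{34})$. Permute the variables so that $a_1+a_6\le\min\{a_2+a_5,\,a_3+a_4\}$. Then $I_w$ fails to be componentwise linear if and only if $a_2+a_5=a_3+a_4$ and*
$$\max\Big\{0,\ a_2-a_4,\ \Big\lceil\frac{a_1+a_2-a_4}2\Big\rceil\Big\}<\min\Big\{a_2,\ a_3,\ \Big\lfloor\frac{a_2+a_3-a_6}2\Big\rfloor\Big\}.$$

Tetrahedral curves are "almost always" componentwise linear [FMN]. The next theorem determines how far this phenomenon extends. Its cycles need not be induced.

**Theorem C.** *Fix a graph $G$ on $\{1,\dots,n\}$, and consider weights $w\in\mathbb N^{E(G)}$, extended by zero.*

1. *All the ideals $I_w$ are componentwise linear if and only if every cycle of $G$ has length $3$ or $5$.*
2. *The proportion of $w\in\{0,\dots,N\}^{E(G)}$ for which $I_w$ is componentwise linear tends to $1$ as $N\to\infty$ if and only if $G$ has no odd cycle of length at least $7$. For the complete graph, this means $n\le6$.*

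**Theorem D.** *Let $w$ be arbitrary and $I=I_w$.*

1. *For even $k\ge2$, the ideal $I^{(k)}$ is componentwise linear if and only if $I^{(2)}$ is. This condition does not depend on $K$.*
2. *For odd $k\ge3$, the ideal $I^{(k)}$ is componentwise linear if and only if both $I$ and $I^{(2)}$ are.*
3. *For any graph $G$, the ideal $J(G)^{(2)}$ is componentwise linear if and only if $B_M$ is SCM for every maximal independent set $M$. Here $B_M$ is the bipartite spanning subgraph of $G$ formed by the edges meeting $M$.*

Herzog, Hibi and Ohsugi [HHO] conjectured that all ordinary powers of the cover ideal of a chordal graph are componentwise linear. The statement is still cited as a conjecture in [HV].

**Theorem E.** *There is a chordal graph $G$ on $12$ vertices such that, over every field and for every $k\ge2$, the ideal $J(G)^k$ is not componentwise linear.*

## 2. Standard facts

For a vertex set $A$ of a graph, $N(A)$ is the set of vertices adjacent to some vertex of $A$. It may meet $A$. Put $N[A]=A\cup N(A)$, and write $1_A$ for the indicator vector of $A$. Besides the Herzog–Hibi theorem, we use the following.

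**(F1)** [MS, Theorem 1.34] For a monomial ideal $L$ and $u\in\mathbb N^n$, let
$$\Delta^u(L)=\{F\subseteq\operatorname{supp}u: x^{u-1_F}\in L\}.$$
Then $\beta_{i,u}(L)=\dim_K\widetilde H_{i-1}(\Delta^u(L);K)$.

**(F2)** A graph whose induced cycles all have length $3$ or $5$ is SCM [W]. The cycle $C_\ell$ is SCM only for $\ell=3,5$ [FV2].

**(F3)** A graph is SCM if and only if its connected components are [BWW, W]. If $G$ is SCM and $A$ is independent, then $G-N[A]$ is SCM [VV].

**(F4)** [VV] A bipartite graph $G$ with at least one edge is SCM if and only if it has a vertex $v$ of degree one, with neighbor $v'$, such that $G-N[v]$ and $G-N[v']$ are SCM. In particular, for bipartite graphs the property does not depend on $K$.

With the convention $\operatorname{reg}0=-\infty$, we also have
$$\varepsilon_d(L)=\max\{0,\ \operatorname{reg}L_{\le d}-d\}.\tag{1}$$
Indeed, $L_{\le d}/L_{\langle d\rangle}$ has finite length and is concentrated in degrees less than $d$. When $L_{\le d}\ne0$, the corresponding short exact sequence gives $\operatorname{reg}L_{\langle d\rangle}=\max\{d,\operatorname{reg}L_{\le d}\}$.

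## 3. Proof of Theorem A

Write $I=I_w$. We first describe $I$ below the multidegrees $\lceil p\rceil$. We then show that no other multidegree carries a Betti number of any $I_{\le d}$.

**Lemma 3.1.** *Let $p\in\mathcal H_w$.*

1. *The vector $\lfloor p\rfloor$ violates the inequality for a pair $ij$ exactly when $ij$ is an edge of $G_p$, and then it falls short by one.*
2. *The monomials of $I$ dividing $x^{\lceil p\rceil}$ are exactly the $x^{\lfloor p\rfloor}x_C$, where $C$ is a vertex cover of $G_p$.*

*Proof.* We have $\lfloor p_i\rfloor+\lfloor p_j\rfloor\ge p_i+p_j-1\ge w_{ij}-1$. Equality holds throughout exactly when both coordinates are nonintegral and $ij$ is tight. This proves part 1.

Suppose $x^a\in I$ and $a\le\lceil p\rceil$. If $p_i>0$, choose a tight pair $ij$. Then $a_i\ge w_{ij}-\lceil p_j\rceil=\lfloor p_i\rfloor$. Hence $a=\lfloor p\rfloor+1_C$ for some $C\subseteq V(G_p)$. By part 1, such a vector lies in $P_w$ exactly when $C$ is a vertex cover. ∎

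The next lemma is a Hall-type observation. Exchanges of this kind, like half-integral points, are familiar from the linear relaxation of the vertex cover problem [NT].

**Lemma 3.2.** *Every graph with at least one vertex has a nonempty vertex set $A$ such that*
$$|A\cap N(D)|\ge|D|\qquad\text{for all }D\subseteq N(A).$$

*Proof.* If $|N(D)|\ge|D|$ for all vertex sets $D$, let $A$ be the whole vertex set. Otherwise choose an inclusion-minimal $A$ with $|N(A)|<|A|$.

For nonempty $D\subseteq N(A)$, the set $A'=A\setminus N(D)$ is a proper subset of $A$, and $N(A')\subseteq N(A)\setminus D$. Therefore
$$|A|-|A\cap N(D)|=|A'|\le|N(A')|\le|N(A)|-|D|<|A|-|D|.\qquad∎$$

**Proposition 3.3.** *If $I_{\le d}$ has a nonzero Betti number in multidegree $u$, then $u=\lceil p\rceil$ for some $p\in\mathcal H_w$.*

*Proof.* By (F1), the complex $\Delta=\Delta^u(I_{\le d})$ is neither void nor a cone. In particular $x^u\in I$. Define
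$$s_{ij}=u_i+u_j-w_{ij}\ge0,\qquad c_i=\min\{u_i,\ \min_{j\ne i}s_{ij}\},$$
and
$$Y=\{y\in\mathbb N^n: y\le u,\ \ y_i+y_j\le s_{ij}\text{ for all }i\ne j\}.$$
The monomials of $I$ dividing $x^u$ are the $x^{u-y}$ with $y\in Y$. Thus
$$\Delta=\{F: F\subseteq\operatorname{supp}y\text{ for some }y\in Y\text{ with }|y|\ge|u|-d\}.\tag{2}$$
Every $y\in Y$ satisfies $y_i\le c_i$ for all $i$.

*Step 1: every $c_i$ is at most one.* Suppose $c=\max_i c_i\ge2$. Let $\Gamma$ be the graph on $\{i:c_i=c\}$ whose edges are the pairs with $s_{ij}=c$. Choose $A$ for $\Gamma$ as in Lemma 3.2. Given $y\in Y$, put
$$U=\{i\in A:y_i=0\},\qquad D=\{j\in N_\Gamma(A):y_j=c\},\qquad y'=y+1_U-1_D.$$
The sets $U$ and $D$ are disjoint. If $i\in A$ is adjacent to $j\in D$, then $y_i+c\le s_{ij}=c$, so $i\in U$. Lemma 3.2 now gives $|U|\ge|D|$. Since $c\geq2$, we obtain
$$|y'|\ge|y|,\qquad \operatorname{supp}y'=\operatorname{supp}y\cup A.\tag{3}$$

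We check that $y'\in Y$. Only the coordinates in $U$ have increased. Let $i\in U$. Then $y'_i=1\le c\le u_i$. For $j\ne i$ there are two cases.

- If $y'_j\le c-1$, then $y'_i+y'_j\le c=c_i\le s_{ij}$. This case includes all $j\in U\cup D$.
- Otherwise $y'_j=y_j=c$ and $j\notin D$. Then $c_j=c$, so $j$ is a vertex of $\Gamma$ outside $N_\Gamma(A)$. Hence $s_{ij}\ne c$, and $s_{ij}\ge c+1=y'_i+y'_j$.

So $y'\in Y$. By (2) and (3), every vertex of $A$ is a cone point of $\Delta$. This is a contradiction.

*Step 2: construction of $p$.* Let $V=\{i:c_i=1\}$, and let $H$ be the graph on $V$ whose edges are the pairs with $s_{ij}=1$. By Step 1, $Y$ consists exactly of the indicator vectors of the independent sets of $H$. An isolated vertex of $H$ would be a cone point in (2), so $H$ has none.

Put $p=u-\frac12 1_V$. For $i\in V$ we have $u_i\ge1$ and $s_{ij}\ge1$ for all $j\neq i$. Hence $p\in P_w$.

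Each $i\in V$ lies on an edge of $H$, and this edge is tight at $p$. If $i\notin V$ and $p_i>0$, then $s_{ij}=0$ for some $j$. This forces $j\notin V$, so $ij$ is tight at $p$. Thus $p\in\mathcal H_w$ and $\lceil p\rceil=u$. ∎

**Proof of Theorem A.** Fix $d$, and for $p\in\mathcal H_w$ put
$$L_p=x^{\lfloor p\rfloor}\cdot J(G_p)_{\le d-|\lfloor p\rfloor|}.$$
By Lemma 3.1, the ideals $I_{\le d}$ and $L_p$ contain the same divisors of $x^{\lceil p\rceil}$. By (F1), their Betti numbers agree in every multidegree $u\le\lceil p\rceil$. The minimal generators of $L_p$ divide $x^{\lceil p\rceil}$, so by the Taylor resolution $L_p$ has no other nonzero Betti numbers.

Together with Proposition 3.3, this gives
$$\operatorname{reg}I_{\le d}=\max_{p\in\mathcal H_w}\operatorname{reg}L_p.$$
The stated formula follows from (1). The last assertion follows from the Herzog–Hibi theorem. ∎

## 4. Explicit criteria

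**Proof of Theorem B.** By (F2), the only graph on at most four vertices that is not SCM is $C_4$. By Theorem A, we must decide when $C_4$ is a local graph.

Suppose $G_p$ is a $4$-cycle. Its two perfect matchings both have weight $|p|$, and the pair of diagonals has smaller weight. By our normalization, the diagonals are $12$ and $34$.

The points $p\in\mathcal H_w$ with this local graph are exactly the $p=b+(\frac12,\frac12,\frac12,\frac12)$ with $b\in\mathbb N^4$ satisfying
$$b_1+b_3=a_2-1,\quad b_1+b_4=a_3-1,\quad b_2+b_3=a_4-1,\quad b_2+b_4=a_5-1,$$
$$b_1+b_2\ge a_1,\qquad b_3+b_4\ge a_6.$$
The four equations are solvable exactly when $a_2+a_5=a_3+a_4$. Their integer solutions are then
$$b=(t,\ t+a_4-a_2,\ a_2-1-t,\ a_3-1-t),\qquad t\in\mathbb Z.$$
The remaining conditions become
$$t\ge0,\qquad t\ge a_2-a_4,\qquad 2t\ge a_1+a_2-a_4,$$
$$t+1\le a_2,\qquad t+1\le a_3,\qquad 2(t+1)\le a_2+a_3-a_6.$$
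Such an integer $t$ exists exactly when the inequality in Theorem B holds. ∎

**Remark 4.1.** In the exceptional case, $J(G_p)=(x_1x_2,x_3x_4)$ and $|b|=a_2+a_5-2$. Theorem A gives $\varepsilon_d(I_w)=1$ for $d=a_2+a_5$, and $\varepsilon_d(I_w)=0$ for all other $d$.

We also recover, without liaison, the result of [FMN] that every exception is arithmetically Cohen–Macaulay. Suppose $\beta_i(I_w)\ne0$ for some $i\ge2$. Proposition 3.3 with $d$ large, Lemma 3.1 and (F1) give $q\in\mathcal H_w$ with $\widetilde H_{i-1}(\operatorname{Ind}(G_q);K)\ne0$. The only flag complex on at most four vertices with homology in positive dimension is the $4$-cycle. So $G_q$ consists of two disjoint edges. Their total weight $|q|$ strictly exceeds the weights of the other two perfect matchings. In the exceptional case, however, the maximum is attained twice.

**Corollary 4.2.** *For $n=5$, the ideal $I_w$ fails to be componentwise linear if and only if some local graph is either a $4$-cycle, or an induced $4$-cycle together with a fifth vertex whose neighbors include two opposite vertices of the cycle.*

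*Proof.* By (F2), a local graph that is not SCM contains an induced $C_4$, and $C_4$ itself is not SCM. Suppose there is a fifth vertex $v$. It is not isolated.

If $v$ is adjacent to two opposite vertices of the cycle, the pure $1$-skeleton of the independence complex is disconnected, so the graph is not SCM. Otherwise $v$ has either one neighbor or two adjacent neighbors. The independence complex is then, respectively, a filled triangle with a pendant path, or a path. Both are sequentially Cohen–Macaulay. Apply Theorem A. ∎

Every edge of a local graph has positive weight. Moreover, if a cycle of $G_p$ has consecutive edge weights $\omega_1,\dots,\omega_\ell$, then tightness gives
$$\sum_{j}\omega_j\equiv\ell\pmod2,\qquad\text{and}\qquad\sum_j(-1)^j\omega_j=0\ \text{ if $\ell$ is even}.\tag{4}$$
For the congruence, note that the total weight is a sum of $\ell$ odd integers $2p_i$.

The next criterion applies in particular to all weighted bipartite graphs and to all even weights.

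**Corollary 4.3.** *Suppose that every odd cycle of the graph $\{ij:w_{ij}>0\}$ has even total weight. Then $I_w$ is componentwise linear if and only if every nonempty local graph has a vertex of degree one.*

*Proof.* By (4), all local graphs are bipartite. Necessity follows from Theorem A and (F4).

For sufficiency, we use (F4) and induction on the number of vertices. It is enough to show the following: if $v\in V(G_p)$ and $Z$ is the set of isolated vertices of $G_p-N[v]$, then $G_p-N[v]-Z$ is again a local graph.

Obtain $p'$ from $p$ by rounding down on $Z\cup\{v\}$ and up on $N(v)$. Every neighbor of a vertex that is rounded down is rounded up. Hence $p'\in P_w$ by Lemma 3.1(1). Each rounded vertex has a neighbor rounded in the opposite direction, and the edge between them stays tight. Every unrounded positive coordinate lies in a tight pair with another unrounded coordinate. So $p'$ is minimal, and $G_{p'}=G_p-N[v]-Z$. ∎

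**Proof of Theorem C.** Every local graph is a subgraph of $G$. If all cycles of $G$ have length $3$ or $5$, Theorem A and (F2) show that every $I_w$ is componentwise linear. If $G$ has a cycle of any other length, the indicator function of its edges gives a counterexample, by (F2). This proves part 1.

Suppose $G$ has no odd cycle of length at least $7$. If $I_w$ is not componentwise linear, then some local graph contains an even cycle, by Theorem A and (F2). By (4), $w$ lies on one of finitely many hyperplanes determined by $G$. The proportion of such $w$ is $O(1/N)$.

Conversely, let $C$ be a cycle of $G$ of odd length $\ell\ge7$. Consider the weights such that:

- the weights of the edges of $C$ lie in $[N-\frac N{2\ell},\,N]$ and have odd sum;
- all other weights lie in $[0,N/4]$.

Their proportion is bounded below by a positive constant for large $N$.

For such $w$, solve $p_i+p_j=w_{ij}$ along $C$. Each $2p_i$ is an alternating sum of the weights on $C$, with $(\ell+1)/2$ positive signs. It is therefore an odd integer, and
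$$2p_i\ge N-\frac{\ell+1}2\cdot\frac N{2\ell}>\frac N2.$$
Outside $C$, choose a coordinatewise minimal nonnegative integer solution of the inequalities for pairs disjoint from $C$. Every pair that meets $C$ and is not an edge of $C$ satisfies its inequality strictly. Thus $p\in\mathcal H_w$ and $G_p=C$. By Theorem A and (F2), $I_w$ is not componentwise linear. ∎

## 5. Symbolic powers

Fix $w$. For a real minimal point $q\in P_w$, let $T(q)$ be the graph of all tight pairs on $\{1,\dots,n\}$. Write $\|z\|$ for the distance from $z\in\mathbb R$ to $\mathbb Z$. Since the weights are integers, $\|q_i\|$ is constant on each connected component of $T(q)$. Call this constant the *level* of the component.

As $q$ ranges over all minimal points, let $\mathcal A$ be the set of graphs occurring as components of level $\frac12$. Let $\mathcal B$ be the set of graphs occurring as components of some level $t\in(0,\frac12)$. Each graph in $\mathcal B$ is bipartite, with parts given by $q_i\equiv t$ and $q_i\equiv-t\pmod{\mathbb Z}$.

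**Lemma 5.1.** *The set of connected components of the local graphs of $kw$ is $\mathcal A$ for $k=1$, is $\mathcal B$ for even $k\geq 2$, and is $\mathcal A\cup\mathcal B$ for odd $k\ge3$.*

*Proof.* We have $P_{kw}=kP_w$. So the graphs in question are those components of $T(q)$, for minimal $q\in P_w\cap\frac1{2k}\mathbb Z^n$, whose level is an odd multiple of $\frac1{2k}$. Since $\frac12$ is such a multiple exactly when $k$ is odd, they all belong to the stated sets.

For the converse, let $f:[0,\frac12]\to[0,\frac12]$ be nondecreasing and fix both endpoints. Extend it to $\mathbb R$ by $f(m\pm z)=m\pm f(z)$ for $m\in\mathbb Z$ and $z\in[0,\frac12]$. The extension is nondecreasing, and for all $z\in\mathbb R$ and $m\in\mathbb Z$ it satisfies
$$f(m-z)=m-f(z),\qquad\|f(z)\|=f(\|z\|).$$
Applying $f$ coordinatewise therefore maps $P_w$ into itself and keeps tight pairs tight. In particular, it preserves minimality.

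Let $H$ be a component of $T(q)$ of level $t$. Suppose that $t$ is the only point of $[0,\frac12]$ with image $f(t)$. We claim that $H$ is a component of $T(f(q))$, of level $f(t)$.

Indeed, let $i\in V(H)$ and let $ij$ be tight at $f(q)$. Then $f(q_j)=f(w_{ij}-q_i)$, so $f$ is constant on the interval $[w_{ij}-q_i,\,q_j]$. As $\|w_{ij}-q_i\|=t$, every point $z$ of this interval has $f(\|z\|)=f(t)$, and hence $\|z\|=t$. The interval is thus a single point, and $ij$ was already tight at $q$. This proves the claim.

For $H\in\mathcal A$ and odd $k$, take $f=0$ on $[0,\frac12)$. For $H\in\mathcal B$ of level $t$ and any $k\ge2$, take
$$f=0\text{ on }[0,t),\qquad f(t)=\tfrac1{2k},\qquad f=\tfrac12\text{ on }(t,\tfrac12].$$
In both cases $f(q)\in\frac1{2k}\mathbb Z^n$, and the new level of $H$ is an odd multiple of $\frac1{2k}$. ∎

**Proof of Theorem D.** Parts 1 and 2 follow from Theorem A, Lemma 5.1, (F3) and (F4).

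For part 3, we may delete the isolated vertices of $G$. Let $w$ equal $2$ on the edges of $G$ and $0$ elsewhere. Given a maximal independent set $M$, put $p_i=\frac12$ on $M$ and $p_i=\frac32$ off $M$. Then $p\in\mathcal H_w$ and $G_p=B_M$. Theorem A gives necessity.

Conversely, suppose every $B_M$ is SCM. Let $p\in\mathcal H_w$ and $V_t=\{i:p_i=t\}$. By minimality, only $t=0,\frac12,1,\frac32,2$ occur. The inequalities and minimality give the following:

- $V_0\cup V_{1/2}$ is independent and has no neighbor in $V_1$.
- $N_G(V_0)=V_2$.
- Every vertex of $V_{3/2}$ has a neighbor in $V_{1/2}$.
- The induced graph $G[V_1]$ has no isolated vertices.

Choose a maximal independent set $X$ of $G[V_1]$. Then $M=V_0\cup V_{1/2}\cup X$ is a maximal independent set of $G$.

In $B_M$, the set $A=V_0\cup(V_1\setminus X)$ is independent, and its set of neighbors is $V_2\cup X$. So $B_M-N_{B_M}[A]$ is the graph of edges between $V_{1/2}$ and $V_{3/2}$, which is $G_p$. By (F3), $G_p$ is SCM. Theorem A completes the proof. ∎

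**Example 5.2.** Theorem D allows four possibilities for the set of $k\ge1$ such that $I_w^{(k)}$ is componentwise linear. All four occur for cover ideals.

| $G$ | Is $G$ SCM? | The graphs $B_M$ | $J(G)^{(k)}$ is componentwise linear for |
|---|---|---|---|
| $C_5$ | yes | all are forests | all $k$ |
| $C_7$ | no | all are forests | exactly the even $k$ |
| $K_4$ minus an edge | yes | one is $C_4$ | $k=1$ only |
| $C_4$ | no | all are $C_4$ | no $k$ |

## 6. Ordinary powers

The obstruction in Theorem B is a monomial multiple of a complete intersection of two quadrics. The same obstruction occurs in ordinary powers of cover ideals of chordal graphs.

**Proof of Theorem E.** Let $G$ have vertices $x_i,y_i,z_i$ for $i\in\mathbb Z/4$. Join all pairs $x_i,x_j$, and join each $y_i$ to $x_i$, $x_{i+1}$ and $z_i$. Removing the $z_i$, then the $y_i$, then the $x_i$ is a perfect elimination ordering. So $G$ is chordal.

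Let $J=J(G)$ and $k\ge2$, and put
$$\mu=\prod_{i=1}^4x_i^k\,y_i\,z_i^{k-1},\qquad\deg\mu=8k.$$
A vertex cover contains at least one vertex of each edge and two vertices of each triangle. Hence every monomial of $J^k$ has degree at least $k$ in $\{y_i,z_i\}$, and at least $2k$ in $\{x_i,x_{i+1},y_i\}$. The corresponding degrees of $\mu$ are $k$ and $2k+1$.

Suppose $\nu$ is a quadratic monomial dividing $\mu$, with $\mu/\nu\in J^k$. Then $\nu$ involves only the $x_i$, and it has degree at most one in each pair $\{x_i,x_{i+1}\}$. So $\nu$ is $x_1x_3$ or $x_2x_4$.

Both cases occur. We have
$$\frac{\mu}{x_1x_3}=(x_2x_3x_4\,y_1y_4\,z_2z_3)\,(x_1x_2x_4\,y_2y_3\,z_1z_4)\,\Big(\prod_i x_iz_i\Big)^{k-2},$$
and each of the three monomials in parentheses is a vertex cover. Rotating the indices gives $\mu/(x_2x_4)\in J^k$.

Let $L=(J^k)_{\langle 8k-2\rangle}$. The complex of (F1) for $L$, in the multidegree of $\mu$, consists of the two disjoint edges $\{x_1,x_3\}$ and $\{x_2,x_4\}$. Therefore $\beta_{1,8k}(L)\ne0$. Since $L$ is generated in degree $8k-2$, its resolution is not linear. ∎
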